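\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\AAM}{\mathrm{AAM}}
\newcommand{\partint}{\mathcal{C}_{\mathrm{PartInt}}(q)}

\title{A Short Proof of a Lower Bound for\\ Matroid Intersection Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prophet inequalities in which the accepted set must be independent in each of $q$ partition matroids. Saxena, Velusamy and Weinberg~\cite{SVW23} proved a lower bound of $q^{1/2+\Omega(1/\log\log q)}$ on the approximation ratio, even for symmetric constraints and i.i.d.~Bernoulli values. Fotakis, Platanos and Tolias~\cite{FPT26} have since obtained nearly linear bounds.

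We give a short, self-contained proof of the theorem of~\cite{SVW23}. It keeps the symmetry and the i.i.d.~Bernoulli values, and yields the exponent $0.63$. The proof iterates the map $(x,y)\mapsto(f(x),\,f(y)+g(x),\,g(y))$, which merges two covering families using three blocks where concatenation uses four.
\end{abstract}

\section{Introduction}

A gambler is shown $n$ elements in a fixed order. Their values are nonnegative and are drawn independently from distributions that she knows. She learns each value when its element arrives, and must then keep or discard the element for good. The set that she keeps has to belong to a given set system $\mathcal I$, and she earns its total value. Her benchmark is a prophet, who sees every value and then takes the best set in $\mathcal I$. For a class $\mathcal C$ of set systems, $\alpha(\mathcal C)$ denotes the worst-case ratio between the expected earnings of the prophet and those of the best gambler.

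Let $\partint$ be the class of intersections of $q$ partition matroids. A construction of Kleinberg and Weinberg~\cite{KW12} gives $\alpha(\partint)=\Omega(\sqrt q)$. Saxena, Velusamy and Weinberg~\cite[Theorem~1.1]{SVW23} were the first to go beyond the square root, proving that $\alpha(\partint)\ge q^{1/2+\Omega(1/\log\log q)}$. We give a simple proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
For every integer $q\ge 6$,
\[
\alpha(\partint)\ \ge\ \frac14\left(\frac{q}{12\log_3 q}\right)^{\log_3 2}.
\]
The bound is witnessed by fully symmetric constraints and i.i.d.~Bernoulli values, in every arrival order.
\end{theorem}

Since $\log_3 2=0.6309\ldots$, the right-hand side exceeds $q^{0.63}$ for all large $q$.

\subsection{Context and Technical Highlights}

Like~\cite{SVW23}, we use the instance of~\cite{KW12}, which has ratio $\Omega(p)$. To write it with $q$ partition matroids, it is enough to find $p^p$ vectors in $\zp^q$ such that the difference of any two contains every residue modulo $p$. This reduction is easy, and the difficulty lies in making $q$ much smaller than $p^2$.

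We handle that difficulty with one observation (Lemma~\ref{lem:merge}). Suppose that every difference $f(x)-f(x')$ with $x\ne x'$ contains all residues in $S$, and that $g$ does the same for $T$. Then the vectors
\[
h(x,y)=\bigl(f(x),\ f(y)+g(x),\ g(y)\bigr)
\]
do the same for $S\cup T$. We can therefore double the set of residues and square the number of vectors while only tripling the length. Repeating this $\lceil\log_2p\rceil$ times gives $q=O(p^{\log_2 3}\log p)$.

For comparison, we know of three earlier proofs of the theorem.
\begin{itemize}
\item The proof in~\cite{SVW23} starts from a theorem of Alon and Alweiss~\cite{AA20}, which rests on balanced words, Hall's theorem with random subsampling, and an iterated Markov chain construction. It then changes the modulus and applies random multipliers.
\item The first proof in~\cite{FPT26} uses a different instance, with $q$ scales of values. It bounds the gambler with an exponential potential, and the prophet by analyzing a greedy process. The values are not identically distributed.
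\item The second proof in~\cite{FPT26} uses the reduction above. It indexes coordinates by a sumset in a lattice, proves an isolation lemma for points in convex position, finds many such points on a sphere as in Behrend's construction~\cite{Beh46}, and optimizes the dimension.
\end{itemize}
Our proof needs none of these steps, and its only use of probability is the one-paragraph analysis of the instance of~\cite{KW12}. Both bounds of~\cite{FPT26} are quantitatively stronger than Theorem~\ref{thm:main}, so the contribution here is the simpler argument.

\subsection{Related Work}\label{sec:related}

The optimal ratio is $2$ when a single element may be kept~\cite{KS78,Sam84}, and also for an arbitrary matroid~\cite{KW12}. It is $O(q)$ for intersections of $q$ matroids~\cite{KW12,FSZ16,MNV26}, and $\alpha(\partint)\le q+1$~\cite{CCFPW22}. The hard instance of~\cite{KW12} goes back to Babaioff, Immorlica and Kleinberg~\cite{BIK07}. The best lower bounds that we know are those of Fotakis, Platanos and Tolias~\cite{FPT26}. They prove $\Omega(q/\log q)$ in general, building on Rubinstein and Singla~\cite{RS26}, and $q\,e^{-O(\sqrt{\log q})}$ for i.i.d.~Bernoulli values.

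The number of partition matroids needed for the instance of~\cite{KW12} is the product dimension of a disjoint union of cliques, studied in~\cite{LNP80,AA20}. Covering families, and their use for this problem, come from~\cite{AA20}.

Our construction has two close relatives. The idea of letting the first position where two words differ serve one requirement, and the last such position serve another, is due to Gargano, K\"orner and Vaccaro~\cite{GKV93,GKV94}, and it drives the proof in~\cite{AA20}. Lemma~\ref{lem:merge} implements that idea by adding two vectors, in place of partitioning and counting words. The closest construction is the sumset family of~\cite{FPT26}: when our recursion is unrolled, it gives a family of their form on the Boolean cube (see Section~\ref{sec:limitations}). The recurrence itself, three half-size pieces in place of four, is familiar from Karatsuba multiplication~\cite{KO62}.

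\subsection{Summary and Roadmap}

Section~\ref{sec:prelim} fixes definitions, and Section~\ref{sec:reduction} proves the known reduction to covering families. Section~\ref{sec:main} constructs the families and completes the proof of Theorem~\ref{thm:main}, without using any outside result. Section~\ref{sec:aa} shows as a by-product that the same step proves the upper bound of~\cite{AA20}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Notation.} Throughout, $p\ge2$ is an integer, not necessarily prime, and $\zp$ is the group of integers modulo $p$. We write $[n]=\{1,\dots,n\}$.

\paragraph{Partition Matroids.} A partition matroid is given by a coloring of the elements, and a set is independent if its elements have distinct colors. A member of $\partint$ is thus given by $q$ colorings, and a set is feasible if no two of its elements share a color in any of them. A set system is \emph{fully symmetric} if the permutations of the elements that preserve it act transitively.

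\subsection{Covering Families}

\begin{definition}[$S$-covering]
A \emph{family} of size $N$ and length $\ell$ is a map $f\colon X\to\zp^\ell$ with $|X|=N$. For $S\subseteq\zp$, the family is \emph{$S$-covering} if, for all distinct $x,x'\in X$, every element of $S$ occurs as a coordinate of $f(x)-f(x')$.
\end{definition}

\begin{definition}[\cite{SVW23}]
$\AAM(p,N)$ is the least length of a $\zp$-covering family of size $N$.
\end{definition}

A $\zp$-covering map is injective, so this agrees with the definition by sets of vectors in~\cite{SVW23}. A family remains $S$-covering if we discard indices or append zero coordinates.

\subsection{Prophet Inequalities}

The \emph{ratio} of an instance with feasible sets $\mathcal I$ and values $V_1,\dots,V_n$ is $\mathbb E[\max_{A\in\mathcal I}\sum_{i\in A}V_i]$ divided by the largest expected reward of an online strategy. The quantity $\alpha(\mathcal C)$ is the supremum of this ratio over all instances with $\mathcal I\in\mathcal C$.

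\section{Connecting Prophet Inequalities to Covering Families}\label{sec:reduction}

The following reduction is known. We include its proof so that the paper is self-contained.

\begin{proposition}[\cite{KW12,AA20,SVW23}]\label{prop:reduction}
If $q\ge\AAM(p,p^p)$, then there is an instance with fully symmetric constraints in $\partint$ and i.i.d.~Bernoulli values whose ratio is at least $p/4$ in every arrival order.
\end{proposition}

\begin{proof}
Let $f\colon X\to\zp^q$ be $\zp$-covering, with $|X|=p^p$. The elements are the pairs $(x,s)\in X\times\zp$, and we call each set $\{x\}\times\zp$ a \emph{row}. For $j\in[q]$, the $j$-th coloring gives $(x,s)$ the color $f(x)_j+s$. Distinct elements of one row never share a color. Elements $(x,s)$ and $(x',s')$ of different rows do, because $f(x)_j-f(x')_j=s'-s$ for some $j$. Hence the feasible sets are exactly the subsets of rows. This system is fully symmetric, as we may permute the rows and permute within each row.

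Let each value be $1$ with probability $1/p$ and $0$ otherwise, independently. Some row consists entirely of ones with probability $1-(1-p^{-p})^{p^p}\ge1-1/e>1/2$, so the prophet expects at least $p/2$. The first element that the gambler keeps is worth at most $1$. Afterwards she can keep only elements of the same row that have yet to arrive. There are fewer than $p$ of them, and each has mean $1/p$ conditionally on the history so far. She therefore expects at most $2$.
\end{proof}

\section{Proof of Main Result}\label{sec:main}

\subsection{Overview of the Proof}

Let $f$ be $S$-covering and $g$ be $T$-covering. The obvious $(S\cup T)$-covering family indexed by pairs $(x,y)$ is the concatenation
\[
\bigl(f(x),\ f(y),\ g(x),\ g(y)\bigr).
\]
It multiplies the length by $4$, so $\log_2p$ rounds cost a factor of $p^2$.

Now compare $(x,y)$ with $(x',y')$. The block $f(y)$ is needed only when $x=x'$, and then the block $g(x)$ has difference zero. Likewise, $g(x)$ is needed only when $y=y'$, and then $f(y)$ has difference zero. So the two middle blocks can be replaced by their sum.

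\subsection{A Key Theorem}

\begin{theorem}\label{thm:key}
For every integer $p\ge2$, we have $\AAM(p,p^p)\le 2k\cdot3^k$, where $k=\lceil\log_2p\rceil$.
\end{theorem}

This is $O(p^{\log_2 3}\log p)$, so it also implies the bound $p^{2-\Omega(1/\log\log p)}$ of~\cite{SVW23} on $\AAM(p,p^p)$ and on the product dimension of $p^p$ disjoint cliques of size $p$. We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge1$ be the largest integer with $2k\cdot3^k\le q$, and let $p=2^k$. Theorem~\ref{thm:key} and Proposition~\ref{prop:reduction} give an instance of the required kind with ratio at least $p/4=\frac14(3^k)^{\log_3 2}$. By maximality, $q<2(k+1)3^{k+1}\le12k\cdot3^k$. Since $k\le\log_3q$, we get $3^k>q/(12\log_3q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

\begin{lemma}[Merging]\label{lem:merge}
If $f\colon X\to\zp^\ell$ is $S$-covering and $g\colon X\to\zp^\ell$ is $T$-covering, then the family $h\colon X^2\to\zp^{3\ell}$ given by
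\[
h(x,y)=\bigl(f(x),\ f(y)+g(x),\ g(y)\bigr)
\]
is $(S\cup T)$-covering.
\end{lemma}

\begin{proof}
Let $(x,y)\ne(x',y')$, and consider the three blocks of $h(x,y)-h(x',y')$.

If $x\ne x'$, the first block $f(x)-f(x')$ contains every element of $S$. If $x=x'$, then $y\ne y'$ and the middle block equals $f(y)-f(y')$, which contains every element of $S$.

If $y\ne y'$, the last block $g(y)-g(y')$ contains every element of $T$. If $y=y'$, then $x\ne x'$ and the middle block equals $g(x)-g(x')$, which contains every element of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We show by induction on $i\ge0$ that every nonempty $S\subseteq\zp$ with $|S|\le2^i$ has an $S$-covering family of size $p^{2^i}$ and length $2k\cdot3^i$.

For $i=0$ we have $S=\{s\}$. Let $X$ consist of any $p$ strings in $\{0,1\}^k$, and put $f(x)=(sx,-sx)\in\zp^{2k}$. Distinct strings $x,x'$ differ in some bit, and the two corresponding coordinates of $f(x)-f(x')$ are $s$ and $-s$, in some order.

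For $i\ge1$, write $S$ as a union of two nonempty sets, possibly overlapping, of size at most $2^{i-1}$ each. The induction hypothesis gives a family for each of them. These have the same size and length, so we may index them by a common set and apply Lemma~\ref{lem:merge}. This squares the size and triples the length, as required.

Taking $i=k$ and $S=\zp$ gives a $\zp$-covering family of size $p^{2^k}\ge p^p$ and length $2k\cdot3^k$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Nothing below is needed for it.

\subsection{Scope and Limitations of the Approach}\label{sec:limitations}

It is shown in~\cite[Section~4.4]{SVW23} that \emph{agnostic concatenation procedures}, in which each output block is a scalar multiple of one input vector, improve on plain concatenation by at most a constant factor. Lemma~\ref{lem:merge} falls outside that class because its middle block is a sum of two vectors.

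To compare with~\cite{FPT26}, let $p=2^k$ and unroll the induction. The successive halvings label the base families as $f_b$ with $b\in\{0,1\}^k$. An index of the final family is a tuple $(x_a)_{a\in\{0,1\}^k}$, and its vector has the blocks
\[
\sum_{a+b=t}f_b(x_a),\qquad t\in\{0,1,2\}^k.
\]
The families of~\cite{FPT26} consist of such sums over $t\in A+B$, where $A$ and $B$ are sets of lattice points and $B$ is in convex position. Their isolation lemma, applied with $A=B=\{0,1\}^k$, would therefore also show that our family is covering. What we add is the merging step, which applies to arbitrary covering families and makes the geometry unnecessary. The price is the exponent: by taking $B$ on a sphere, they reach length $p\,e^{O(\sqrt{\log p})}$, which our recursion does not.

\section{A Short Proof of the Upper Bound of~\cite{AA20}}\label{sec:aa}

Merging $m$-tuples in place of pairs recovers the asymptotic form of the result on which~\cite{SVW23} builds.

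\begin{theorem}[\cite{AA20}]
For every fixed $p\ge2$, we have $\AAM(p,N)\le(1+o(1))\log_2N$ as $N\to\infty$.
\end{theorem}

\begin{proof}
For $f$ and $g$ as in Lemma~\ref{lem:merge}, define a family on $X^m$ with $m+1$ blocks by
\[
h(x_1,\dots,x_m)=\bigl(f(x_1),\ f(x_2)+g(x_1),\ \dots,\ f(x_m)+g(x_{m-1}),\ g(x_m)\bigr).
\]
Suppose that two tuples differ first at position $i$ and last at position $j$. In the difference of their vectors, block $i$ is $f(x_i)-f(x_i')$ and block $j+1$ is $g(x_j)-g(x_j')$. So $h$ is $(S\cup T)$-covering.

For a singleton $\{s\}$, use $f(x)=sx$ on the strings in $\{0,1\}^{2m}$ with exactly $m$ ones. This is $\{s\}$-covering, since for distinct such strings $x,x'$ there is a position where $x$ has a one and $x'$ has a zero. After $k=\lceil\log_2p\rceil$ rounds of merging, as in the proof of Theorem~\ref{thm:key}, we have a $\zp$-covering family of size $N_m=\binom{2m}{m}^{m^k}$ and length $\ell_m=2m(m+1)^k$.

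Given a large $N$, take the least $m$ with $N_m\ge N$. Then $\AAM(p,N)\le\ell_m$ and $\log_2N>\log_2N_{m-1}$. Both $\ell_m$ and $\log_2N_{m-1}$ are $(2+o(1))m^{k+1}$, and the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One merging step and a halving induction write the instance of~\cite{KW12} with $O(p^{\log_2 3}\log p)$ partition matroids, which proves the lower bound of~\cite{SVW23} with a larger exponent. We leave the following questions.
\begin{itemize}
\item Is there an equally short recursion that matches the length $p^{1+o(1)}$ of~\cite{FPT26}?
\item Is $\AAM(p,p^p)\le p\,(\log p)^{O(1)}$? By Proposition~\ref{prop:reduction}, this would determine the ratio for i.i.d.~Bernoulli values up to a polylogarithmic factor.
\item Where does $\alpha(\partint)$ lie between $\Omega(q/\log q)$ and $q+1$?
\end{itemize}

\end{document}
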